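\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[cmtip,all]{xy}

\newtheoremstyle{colonstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colonstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\HZ}{\mathsf{H}\mathbf{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Bet}{\mathsf{B}_{\mathrm{et}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{m}}
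\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\NAlg}{\mathbf{NAlg}}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\Pretr}{\mathbf{Pre}^{\mathrm{tr}}}
\newcommand{\NSym}{\mathsf{NSym}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ori}{\mathsf{Or}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\thc}{\mathsf{th}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\title[Norms, Thom classes and algebraic cobordism]{Norms, Thom classes and the universal property of algebraic cobordism over general base schemes}
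\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Up to homotopy, ring maps out of the algebraic cobordism spectrum are classified by orientations.
We determine what becomes of this universal property when ring spectra are replaced by normed spectra, and sets by spaces.
Over every quasi-compact quasi-separated base, the space of normed maps out of $\MGL$ is the limit of a tower, indexed by rank, that begins with the space of orientations.
The ranks in which further data are needed are exactly the powers of the primes that are not nilpotent on the base, and the first obstruction at each prime is Ando's norm relation.
As a consequence we characterize the normed spectra over which orientations and normed maps out of $\MGL$ form equivalent spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Orientations and norms}
\label{section:results}
Ring maps from the complex cobordism spectrum $\MU$ to a homotopy commutative ring spectrum correspond to Thom classes of the tautological line bundle \cite{Adams}.
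When the target is an $E_\infty$-ring, most Thom classes do not come from $E_\infty$-maps:
Ando \cite{Ando} found that compatibility with power operations imposes a relation at every prime.
Hopkins and Lawson \cite{HL}, using a filtration of Arone and Lesh \cite{AL}, organized all the necessary coherence data into a tower.
It starts with the space of complex orientations, converges to the space of $E_\infty$-maps, and changes only at prime powers.
\vspace{0.1in}

In motivic homotopy theory, Naumann, Spitzweck and {\O}stv{\ae}r \cite[Theorem 1.3]{NSO} proved that ring maps $\MGL\to\EE$ in the homotopy category correspond to orientations of $\EE$, over any noetherian base of finite Krull dimension.
But $\MGL$ has much more structure than this statement records.
It is a normed spectrum in the sense of Bachmann and Hoyois \cite{BH}, that is, an $E_\infty$-ring with coherent multiplications $p_\otimes\EE_Y\to\EE_X$ along all finite \'etale maps $p\colon Y\to X$ of smooth schemes.
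We describe its universal property in the $\infty$-category $\NAlg(S)$ of normed spectra.
From now on $S$ is any quasi-compact quasi-separated scheme.

By a Thom class of a virtual vector bundle $\xi$ on $X$ we mean a map $S^\xi\to\EE_X$ whose $\EE$-linear extension is an equivalence.
If $\EE$ is normed, a Thom class $u$ of $\xi$ on $Y$ has a norm $N_p(u)$, which is a Thom class of $p_*\xi$.
Let $\MGL(1)$ be the Thom spectrum of $L-\OO$, where $L$ is the tautological line bundle on $\BB\Gm\simeq\mathbf{P}^\infty$.
We write $\Ori(\EE)$ for the space of maps $\MGL(1)\to\EE$ under the sphere spectrum.
Its components are the orientations of \cite{NSO}, because $\EE\to\EE\wedge\MGL(1)$ splits when $\EE$ is orientable.
An orientation determines a Thom class $\thc(V)$ of $V-\OO^n$ for each vector bundle $V$ of rank $n$.

\begin{theorem}
\label{theorem:tower}
For a normed spectrum $\EE$ over $S$ there is a natural tower of spaces $\cdots\to\Ori_2(\EE)\to\Ori_1(\EE)$ such that
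\[
\Map_{\NAlg(S)}(\MGL,\EE)\simeq\varprojlim\Ori_n(\EE).
\]
For $n\geq2$ let $\pi_n$ denote the map $\Ori_n(\EE)\to\Ori_{n-1}(\EE)$, and let $\ell$ be a prime.
\begin{enumerate}[(i)]
\item
$\Ori_1(\EE)\simeq\Ori(\EE)$, and the projection to it is restriction along $\MGL(1)\to\MGL$.
Every nonempty fiber of $\pi_n$ is equivalent to $\Map_{\SH(S)}(\Sigma^\infty\WW_n,\EE)$, where $\WW_n$ is the pointed motivic space defined in \eqref{equation:W}.
\item
If $n$ is not a prime power, then $\pi_n$ is an equivalence.
\item
If $n$ is a power of $\ell$, and $\ell$ is a unit in $\EE^{0,0}(S[1/\ell])$, then $\pi_n$ is an equivalence.
In particular this holds for all $\EE$ if $S[1/\ell]$ is empty.
\item
If $n$ is a power of $\ell$ and $S[1/\ell]$ is nonempty, there is an $\EE$ for which $\pi_n$ is not an equivalence.
\item
If $\EE$ is $\Z_{(\ell)}$-local, an orientation lifts to $\Ori_{\ell^2-1}(\EE)$ if and only if
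\begin{equation}
\label{equation:ando}
\thc(p_*L)=N_p(\thc(L))\cdot\thc(p_*\OO)
\end{equation}
over the stack $\Bet(\Gm\wr\Sigma_\ell)$.
Here $p$ is the universal finite \'etale cover of degree $\ell$, and $L$ is the universal line bundle on its source.
\end{enumerate}
\end{theorem}

This lets us say exactly when the universal property in \cite{NSO} holds coherently with no additional data.

\begin{theorem}
\label{theorem:free}
For an orientable normed spectrum $\EE$ over $S$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every prime $\ell$ is a unit in $\EE^{0,0}(S[1/\ell])$.
\item For every normed $\EE$-algebra $\EE'$, the map $\Map_{\NAlg(S)}(\MGL,\EE')\to\Ori(\EE')$ is an equivalence of spaces.
\item Every orientation of every normed $\EE$-algebra comes from a normed map out of $\MGL$.
\end{enumerate}
\end{theorem}

Condition (a) holds if $\EE$ is $\Z_{(\ell)}$-local and its restriction to $S[1/\ell]$ is rational.
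For example, if $S$ has characteristic $\ell$, each homotopy ring map from $\MGL$ to a $\Z_{(\ell)}$-local normed spectrum refines to a normed map, uniquely up to homotopy.
\vspace{0.1in}

The universal property in the homotopy category goes back, over fields, to Vezzosi \cite{Vezzosi} and Panin, Pimenov and R\"ondigs \cite{PPR}.
After \cite{NSO}, it was extended to derived schemes, and to spectra that need not be $\A^1$-invariant, by Annala, Hoyois and Iwasa \cite{AHI}.
Kaminski \cite{Kaminski} identifies $E_\infty$-maps out of $\MGL$ with coherent systems of Thom isomorphisms, and Lemma \ref{lemma:picard} is a normed counterpart of that description.
Tausendpfund \cite{Tausendpfund} computes the power operations given by the norms of $\MGL$.
The idea that motivic homotopy theory becomes strictly commutative at the characteristic is due to Bachmann \cite{Bachmann}, and Bachmann and Hopkins \cite{BHopkins} compare normed and derived algebra in that setting.
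The example just given is an instance of their principle.

The construction of our tower is the one of \cite{AL} and \cite{HL}, with finite \'etale covers in place of finite sets, and parts (i), (ii) and (v) of Theorem \ref{theorem:tower} are modeled on \cite{HL}.
The main work lies in proving that the layers vanish.
This does not follow from the topological result, since Betti realization is not conservative and is not available at points of positive characteristic.
We filter the motive of $\WW_n$ by weight, which reduces the problem to diagrams of permutation lattices.
There a classical argument with binomial coefficients, in the manner of Dold and Puppe \cite{DP}, applies.

\begin{remark}
Hopkins and Lawson also show that their tower stops at stage $\ell^h$ for $K(h)$-local rings.
Part (iii) contains the motivic form of the case $h=0$.
We do not prove a motivic form of the cases $h>0$.
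\end{remark}

\section{The rank filtration}
\label{section:rank}
Let $\Sm/S$ be the category of smooth finitely presented $S$-schemes.
Let $\Pre(S)$ be the $\infty$-category of presheaves of spaces on $\Sm/S$ that take finite disjoint unions to products.
For presheaves, the word ``local'' refers to the Nisnevich topology.
Let $\Pretr(S)$ be the $\infty$-category of presheaves with finite \'etale transfers, i.e.~of product preserving functors on the category of spans $X'\leftarrow Y\to X$ with $Y\to X$ finite \'etale.
The forgetful functor to $\Pre(S)$ is conservative and preserves sifted colimits.
Its left adjoint $\FF$ is given by
\[
\FF(B)(X)=\{(Y\to X\text{ finite \'etale},\ b\in B(Y))\}.
\]
Finite coproducts in $\Pretr(S)$ agree with products.
Pushouts are therefore computed by two-sided bar constructions of underlying presheaves.

The groupoids $\Vect(X)$ of vector bundles form an object of $\Pretr(S)$, with transfers $p_*$.
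So do the locally constant functions with values in a commutative monoid, the transfer being summation over geometric fibers.
The rank is a map $\Vect\to\N$.
A \emph{graded object} is an object $A$ of $\Pretr(S)$ over $\N$ whose fiber over $0$ is a point.
Its underlying presheaf is the coproduct of the fibers $A_n$.
If $B=\coprod_{n>0}B_n$, then $\FF(B)$ is a graded object, and we call it free.

Every graded object $A$ is the realization of its canonical simplicial resolution by free ones.
In degree $n>0$, a $j$-simplex of this resolution over $X$ is a chain of finite \'etale surjections with a section,
\begin{equation}
\label{equation:chain}
X\leftarrow Y_0\leftarrow\cdots\leftarrow Y_j,\qquad a\in A(Y_j),
\end{equation}
where $a$ has positive degree everywhere and its transfer to $X$ has degree $n$.
The $i$th face omits $Y_i$, transferring $a$ if $i=j$.
The chains for which $Y_0\to X$ has degree at least $2$ everywhere form a simplicial subobject $\DD_{n,\bullet}A$, augmented over $\DD_{n,-1}A=A_n$.
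Its realization $\DD_nA$ is the presheaf of \emph{decomposables}.
Define
\begin{equation}
\label{equation:W}
\WW_n=\Vect_n\sqcup_{\DD_n\Vect}\DD_n\N,
\end{equation}
pointed by the trivial bundle.
For example, $\WW_1$ is the stack $\Pic$ of line bundles, and $\WW_2$ is the pushout of $\BB\GL_2\leftarrow\Bet(\Gm\wr\Sigma_2)\to\Bet\Sigma_2$.

\begin{proposition}
\label{proposition:cells}
\begin{enumerate}[(i)]
\item
There is a sequence of graded objects $\Vect=A^0\to A^1\to\cdots$ with colimit $\N$, and there are pushout squares
\[
\xymatrix{\FF(\WW_n)\ar[r]\ar[d]&A^{n-1}\ar[d]\\ \FF(\pt)\ar[r]&A^n}
\]
in which $\WW_n\simeq(A^{n-1})_n$ and $\pt$ are placed in degree $n$.
\item
Up to local equivalence, $\WW_n$ commutes with arbitrary base change.
\item
$\WW_n$ is locally connected.
For $n\geq2$ the sheaf $\pi_1\WW_n$ is a quotient of $\GL_n$ in which the diagonal torus becomes trivial.
\end{enumerate}
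\end{proposition}

We first collect the formal properties of decomposables.

\begin{lemma}
\label{lemma:decomposables}
Let $A$ and $A'$ be graded objects and $n>0$.
\begin{enumerate}[(i)]
\item
$\DD_n$ preserves sifted colimits, and it inverts maps that are equivalences in degrees less than $n$.
\item
$\FF(B)_n\simeq\DD_n\FF(B)\sqcup B_n$.
\item
For $0<i<n$, the map $\DD_n(A\times A')\to(A\times A')_n$ is an equivalence over the summand $A_i\times A'_{n-i}$.
\item
Suppose $A\to A'$ is a cobase change of a map $\FF(B')\to\FF(B)$, where $B'$ and $B$ lie in positive degrees less than $n$.
Then $A'_n\simeq A_n\sqcup_{\DD_nA}\DD_nA'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sifted colimits are computed sectionwise.
For a chain in $\DD_{n,j}A$ with $j\geq0$, each geometric fiber of $Y_j\to X$ has at least two points, so $a$ has degree less than $n$.
This gives (i).

If $A=\FF(B)$, the section $a$ is a further cover $Y_{j+1}\to Y_j$ together with a section of $B$.
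Forgetting $Y_0,\dots,Y_j$ augments $\DD_{n,\bullet}\FF(B)$ over the part of $\FF(B)_n$ where the cover has degree at least $2$.
Repeating the last scheme in the chain is an extra degeneracy.
The complementary part of $\FF(B)_n$ is $B_n$, whence (ii).

By (i) and the free resolutions it is enough to prove (iii) for free objects.
There it follows from (ii), since $\FF(B)\times\FF(B')=\FF(B\sqcup B')$.

In (iv), $A'$ is the realization of the simplicial object $A\times\FF(B')^\bullet\times\FF(B)$ under $A$.
By (i) we may thus assume that $A'=A\times\FF(B'')$ with $B''_n$ empty, and then also that $A$ is free.
This case follows from (ii).
\end{proof}

\begin{proof}[Proof (of Proposition \ref{proposition:cells})]
Suppose $A^{n-1}$ has been constructed and $A^{n-1}\to\N$ is an equivalence in degrees less than $n$.
Parts (i) and (iv) of the lemma give $(A^{n-1})_n\simeq\WW_n$.
Define $A^n$ by the displayed pushout.
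The bar construction shows that nothing changes in degrees less than $n$, and that $(A^n)_n=\WW_n\sqcup_{\WW_n}\pt$ is a point.
This continues the induction and proves (i).

Each of $\DD_{n,j}\Vect$ and $\DD_{n,j}\N$ is the restriction to $\Sm/S$ of a finite disjoint union of stacks $\Bet H$ over $\Z$.
Here $H\subset\GL_n$ is a group of block permutation matrices, or the semidirect product of such a group with the block diagonal subgroup.
The quotient $\GL_n/H$ is a smooth affine scheme.
As $\GL_n$-torsors are Zariski locally trivial, $\Bet H$ is locally equivalent to the realization of $\GL_n^\bullet\times\GL_n/H$ over every base.
This proves (ii).

Vector bundles on a finite cover of $X$ are determined up to isomorphism, locally on $X$, by their rank functions.
Hence $\DD_{n,j}\Vect\to\DD_{n,j}\N$ has locally connected fibers.
Such maps are stable under colimits and cobase change, so $\Vect_n\to\WW_n$ has locally connected fibers.
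It follows that $\WW_n$ is locally connected and that $\GL_n\to\pi_1\WW_n$ is onto.
For $n\geq2$, the split cover of degree $n$ lifts $\Pic^n\to\Vect_n$ to $\DD_{n,0}\Vect$, and the composite to $\DD_{n,0}\N$ is constant.
This proves (iii).
\end{proof}

\section{Motives of the layers}
\label{section:motives}
In this section $k$ is a perfect field and $n\geq2$.
For $X\in\Sm/k$, let $\DM(X)$ be the $\infty$-category of $\HZ$-modules in $\SH(X)$.
Write $\Z_X(B)$ for the motive of a presheaf $B$ over $X$, omitting $X$ when it is $\Spec(k)$, and $\widetilde\Z(B)$ for the reduced motive.
Put
\[
d_n=\gcd\Big\{\tbinom ni:0<i<n\Big\}.
\]
This equals $\ell$ if $n$ is a power of the prime $\ell$, and $1$ if $n$ is not a prime power.

\begin{proposition}
\label{proposition:motive}
\begin{enumerate}[(i)]
\item $\widetilde\Z(\WW_n)[1/d_n]=0$.
\item If $n$ is a power of the characteristic of $k$, then $\widetilde\Z(\WW_n)=0$.
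\item Suppose $k$ is algebraically closed and $n$ is a power of a prime $\ell$ that is invertible in $k$.
Then $\widetilde H^{a,w}(\WW_n;\Z)\neq0$ for some $w\geq0$ and $a\leq2w$.
\end{enumerate}
\end{proposition}

Call $\Z_X(T)$ a \emph{permutation motive} if $T\to X$ is finite \'etale.
These motives are compact and self-dual, so
\[
\Hom\big(\Z_X(T)(w),\Z_X(T')(w')[a]\big)=H^{a,w'-w}(T\times_XT';\Z).
\]
For $w'=w$ this vanishes unless $a=0$, when it is the group of locally constant functions on $T\times_XT'$.
Permutation motives therefore form an ordinary category.
It is equivalent, compatibly with pullback, to the category of \'etale sheaves of the form $\Z[T]$, which we call permutation lattices.

For $w'<w$ the group vanishes for all $a$.
So on the localizing subcategory generated by the $\Z_X(T)(w)$ with $w\geq0$, there is a functorial decreasing \emph{weight filtration}.
The subobject $M^{\geq m}$ is generated by twists $w\geq m$, and $M/M^{\geq m}$ by twists $w<m$.
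The filtration commutes with colimits and with all pullbacks.
We write $\gr_w$ for its subquotients.

Let $I$ be the category of elements of the augmented simplicial presheaf $\DD_{n,\bullet}\N$.
An object $\sigma$ of its fiber $I_j$ over $j\geq-1$ consists of $f\colon X\to\Spec(k)$ and a chain \eqref{equation:chain}, whose section is a function $r\colon Y_j\to\N_{>0}$.
Here $Y_{-1}=X$.
A \emph{diagram} is a section of the cartesian fibration $\sigma\mapsto\DM(X)$ over $I$.
Thus it consists of motives $s(\sigma)\in\DM(X)$ and coherent maps $s(\sigma')\to g^*s(\sigma)$, for $\sigma'\to\sigma$ lying over $g\colon X'\to X$.
Put
\[
\Phi_j(s)=\colim_{\sigma\in I_j}f_\sharp s(\sigma),\qquad
\Phi(s)=\cofib\big(|\Phi_\bullet(s)|\to\Phi_{-1}(s)\big).
\]
Then $\Phi$ is a colimit preserving functor from diagrams to $\DM(k)$.

For a graded object $A$, let $A_\sigma$ be the fiber of $\DD_{n,j}A\to\DD_{n,j}\N$ over $\sigma$.
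It is the Weil restriction of $A_r$ along $Y_j\to X$.
The motives $s_A(\sigma)=\Z_X(A_\sigma)$ form a diagram.
Since colimits of presheaves are universal,
\[
\Phi(s_A)\simeq\QQ_n(A):=\cofib\big(\Z(\DD_nA)\to\Z(A_n)\big).
\]

Let $\Gamma$ be the free commutative monoid on $b_0,b_1,\dots$, where $b_i$ has degree $1$ and weight $i$.
The part of $\Gamma_\sigma$ of total weight $w$ is finite \'etale over $X$.
Hence $s_\Gamma=\bigoplus_ws_{\Gamma,w}$ is a sum of diagrams of permutation motives, and $s_{\Gamma,0}=s_\N$.

\begin{lemma}
\label{lemma:weight}
The weight filtration is defined on $s_\Vect$.
The values of $s_\Vect^{\geq m}$ are colimits of motives $\Z_X(T)(w)[2w]$ with $w\geq m$, and there are equivalences of diagrams
\[
\gr_ws_\Vect\simeq s_{\Gamma,w}(w)[2w].
\]
\end{lemma}
\begin{proof}
Fix $\sigma$ and let $p$ be the cover $Y_j\to X$.
The map $\colim_N\Gr_r(\A^N)\to\Vect_r$ is a motivic equivalence \cite[\S4]{MV}, and $p_*$ preserves motivic equivalences \cite[\S\S2--3]{BH}.
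So $s_\Vect(\sigma)$ is the colimit of the motives of the smooth $X$-schemes $p_*\Gr_r(\A^N)$.

\'Etale locally on $X$, such a scheme is a product of Grassmannians.
Its filtration by the codimension of products of Schubert cells descends to $X$.
Each stratum is a vector bundle over a finite \'etale $X$-scheme, being part of the Weil restriction of the disjoint union of the cells.
By homotopy purity and the Thom isomorphism, the motive is built by attaching objects $\Z_X(T_w)(w)[2w]$ in order of increasing $w$.
The attaching maps lower the weight and hence vanish.
This proves the first two assertions.

Suppose $p$ is split.
The standard computation of the motives of Grassmannians shows that $\gr_w$ is independent of $N$ for large $N$.
It also identifies the Pontryagin ring $\bigoplus_{r,w}\gr_w\Z(\BB\GL_r)(-w)[-2w]$ with
\[
H=\Z[\Gamma]=\Z[b_0,b_1,\dots],
\]
where $b_i$ is the class of $\mathbf P^i\to\BB\Gm$.
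By the K\"unneth formula, the lattice of $\gr_ws_\Vect(\sigma)(-w)[-2w]$ is the weight $w$ part of $\bigotimes_yH_{r(y)}$, where $y$ runs over the sheets of $p$.
This is compatible with permutations of the sheets.
It is also compatible with merging sheets, which corresponds to direct sum of bundles and to multiplication in $H$.

Every $p$ splits \'etale locally, so these isomorphisms descend to isomorphisms of permutation lattices, natural in $\sigma$.
Since permutation motives form an ordinary category, there are no higher coherences to check.
\end{proof}

\begin{lemma}
\label{lemma:binomial}
The motive $\QQ_n(\Gamma)$ is annihilated by $d_n$.
\end{lemma}
\begin{proof}
Let $\Delta\colon H\to H\otimes H=\Z[\Gamma\times\Gamma]$ be the ring map with $\Delta(b_i)=b_i\otimes1+1\otimes b_i$, and let $\mu$ be the multiplication.
Both are ring maps preserving degree and weight.
Applied to each factor of the lattices $\bigotimes_yH_{r(y)}$, they define maps of diagrams $s_\Gamma\to s_{\Gamma\times\Gamma}\to s_\Gamma$.

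The middle diagram is the sum of its parts $s^i$ of total bidegree $(i,n-i)$.
A basis element of $\bigotimes_yH_{r(y)}$ has $n$ factors altogether.
Its image in $s^i$ is the sum over the ways of choosing $i$ of these factors, and $\mu$ takes each term back to the original element.
Thus $s_\Gamma\to s^i\to s_\Gamma$ is multiplication by $\binom ni$.
This is an equality of maps of diagrams, because in each weight the diagrams take values in an ordinary category.
For $0<i<n$ we have $\Phi(s^i)=0$ by Lemma \ref{lemma:decomposables}(iii), and the claim follows.
\end{proof}

\begin{lemma}
\label{lemma:characteristic}
If $k$ has characteristic $\ell$, then $\QQ_n(\Gamma)_{(\ell)}=0$.
\end{lemma}
\begin{proof}
We recall why $\Z(\Bet G)_{(\ell)}\simeq\Z_{(\ell)}$ for every finite group $G$, cf.~\cite[\S4.3]{MV} and \cite{Bachmann}.
By the Artin--Schreier sequence, $\Bet\Z/\ell$ is a quotient $\A^1/\Ga$, so it is motivically contractible.
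Let $G$ be an $\ell$-group and $C$ a central subgroup of order $\ell$.
The gerbe $\Bet G\to\Bet(G/C)$ is neutral over every affine scheme $X$, as $H^2_{\mathrm{et}}(X,\Z/\ell)=0$.
It is thus a motivic equivalence, and $\Bet G$ is contractible by induction.
For general $G$, the transfer makes $\Z(\Bet G)_{(\ell)}$ a retract of the corresponding motive for a Sylow subgroup.

Now let $B$ be the set $\{b_0,b_1,\dots\}$ in degree $1$, and consider $\FF(B)\to\Gamma$.
For each $j\geq-1$, both $\DD_{n,j}\FF(B)$ and $\DD_{n,j}\Gamma$ are disjoint unions of stacks $\Bet G$ with $G$ finite.
The map is a bijection on the indexing sets, since a finite set labeled by $B$ is determined up to isomorphism by the product of its labels.
So $\QQ_n(\Gamma)_{(\ell)}\simeq\QQ_n(\FF(B))_{(\ell)}$, which vanishes by Lemma \ref{lemma:decomposables}(ii).
\end{proof}

\begin{proof}[Proof (of Proposition \ref{proposition:motive})]
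By \eqref{equation:W}, $\widetilde\Z(\WW_n)$ is the fiber of $\QQ_n(\Vect)\to\QQ_n(\N)$, which is $\Phi(s_\Vect^{\geq1})$.
Filter it by the motives $\Phi(s_\Vect^{\geq m})$.
By Lemma \ref{lemma:weight}, the $m$th of these is $m$-connective for the homotopy $t$-structure, and the subquotients are twisted summands of $\QQ_n(\Gamma)$.
These vanish after inverting $d_n$, by Lemma \ref{lemma:binomial}.
In case (ii) they vanish integrally, by Lemmas \ref{lemma:binomial} and \ref{lemma:characteristic}.
An infinitely connective object over a field is zero, so (i) and (ii) follow.

For (iii), Lemma \ref{lemma:decomposables}(iii) shows that $\QQ_n(\Gamma)$ is a sum of copies of $\QQ_n(\N)$, one for each generator $b_i$.
The nonzero subquotients of the filtration are therefore
\[
\QQ_n(\N)(in)[2in],\qquad i\geq1.
\]
We compute their \'etale cohomology with coefficients in $\Z/\ell$.
The stacks $\DD_{n,j}\N$ are the \'etale stackifications of the groupoids of chains of finite sets.
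So $\QQ_n(\N)$ has the cohomology of its topological analogue.
That analogue is the $n$th subquotient of the filtration obtained by applying the construction of Proposition \ref{proposition:cells} to $\coprod_m\BB\Sigma_m\to\N$ and group completing.
By \cite{AL}, this is the symmetric power filtration of the sphere spectrum.
Its subquotient $\mathrm{Sp}^n/\mathrm{Sp}^{n-1}$ has nonzero mod $\ell$ cohomology when $n$ is a power of $\ell$ \cite{Nakaoka}.

Let $c$ be the lowest degree in which this cohomology is nonzero.
By Lemma \ref{lemma:weight}, $\Phi(s_\Vect^{\geq m})$ has no \'etale cohomology below degree $2m$.
Taking $m$ large and using the subquotients with $i\geq2$, we see that $\Phi(s_\Vect^{\geq n+1})$ has none below degree $4n+c$.
Hence $\widetilde H^a_{\mathrm{et}}(\WW_n;\Z/\ell)\neq0$ for $a=2n+c$.
Motivic and \'etale cohomology with $\Z/\ell$-coefficients agree in bidegrees $(a,w)$ with $a\leq w$ \cite{Voevodsky}.
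Taking $w=a+1$, one of $\widetilde H^{a,w}(\WW_n;\Z)$ and $\widetilde H^{a+1,w}(\WW_n;\Z)$ is nonzero.
\end{proof}

In prime rank $\ell$ there is a smaller model.
Place $\Pic$ and $\pt$ in degree $1$.
By Lemma \ref{lemma:decomposables}(ii) we have $\DD_\ell\FF(\Pic)=\Bet(\Gm\wr\Sigma_\ell)$ and $\DD_\ell\FF(\pt)=\Bet\Sigma_\ell$.
So over any base there is a pointed map
\begin{equation}
\label{equation:small}
\WW'_\ell:=\Vect_\ell\sqcup_{\Bet(\Gm\wr\Sigma_\ell)}\Bet\Sigma_\ell\longrightarrow\WW_\ell.
\end{equation}
As in Proposition \ref{proposition:cells}, its source is locally connected and commutes with base change.

\begin{lemma}
\label{lemma:small}
Over $k$, the map \eqref{equation:small} induces an equivalence of $\Z_{(\ell)}$-local motives.
\end{lemma}
\begin{proof}
Take $n=\ell$.
It suffices to prove the same for $\FF(\Pic)_\sigma\to\Vect_\sigma$ and $\FF(\pt)_\sigma\to\N_\sigma$, where $\sigma\in I_j$, $j\geq0$, and $X$ is connected.
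If $Y_j\to X$ has degree $\ell$, then $r=1$ and both maps are equivalences.
Otherwise $Y_j$ is split by a finite \'etale cover of degree prime to $\ell$, and pullback along it is $\Z_{(\ell)}$-locally conservative.
We are reduced to the maps $\Bet(\Gm\wr\Sigma_r)\to\BB\GL_r$ and $\Bet\Sigma_r\to\pt$ with $r<\ell$.
After inverting $r!$, the transfer identifies the motives of their sources with the $r$th symmetric powers of $\Z(\BB\Gm)$ and of $\Z$.
These are the motives of the targets.
\end{proof}

\section{The normed universal property of $\MGL$}
\label{section:universal}
We use the following results of Bachmann and Hoyois \cite[\S\S7, 14, 16]{BH}.
\begin{enumerate}
\item[(N1)]
$\NAlg(S)$ is presentable, and its finite coproducts are smash products.
The forgetful functor to $\SH(S)$ is conservative and preserves sifted colimits.
Its left adjoint is $\NSym(V)=\colim f_\sharp p_\otimes V_Y$, where $f\colon X\to S$ is smooth and $p\colon Y\to X$ is finite \'etale.
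Direct images of normed spectra are normed, and $\HZ$ is normed over a field.
\item[(N2)]
Let $K$ be the sectionwise group completion of $\Vect$.
There is a colimit preserving Thom spectrum functor $\MM\colon\Pre(S)_{/K}\to\SH(S)$, which sends $(X,\xi)$ to $f_\sharp S^\xi$.
It commutes coherently with norms, $p_\otimes\MM(B)\simeq\MM(p_*B)$, and in particular it is symmetric monoidal.
It lifts to $\MM\colon\Pretr(S)_{/K}\to\NAlg(S)$, the norms of $\MM(A)$ being induced by the transfers $p_*A_Y\to A_X$.
The normed spectrum $\MGL$ is $\MM(K^\circ)$, where $K^\circ$ is the fiber of the rank map $K\to\Z$.
\end{enumerate}
Here $K$ is Zariski locally equivalent to the algebraic $K$-theory space, and $\MM$ inverts local equivalences.
We regard grouplike objects of $\Pretr(S)$ as presheaves of connective spectra with transfers.

\begin{lemma}
\label{lemma:picard}
For a normed spectrum $\EE$ there is a natural map $K\to\PP$ of grouplike objects of $\Pretr(S)$ with the following properties.
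\begin{enumerate}[(i)]
\item
$\Map_{\NAlg(S)}(\MGL,\EE)$ is the space of extensions of $\Vect\to\PP$ along $\Vect\to\N$ in $\Pretr(S)$.
\item
For $\xi\in K(X)$, the space of paths in $\PP(X)$ from $\xi$ to $0$ is the space of Thom classes of $\xi$.
Sums and transfers of paths correspond to products and norms.
\item
The map from the presheaf $\PP$ to its sheafification is a monomorphism.
The identity component of the sheafification is $\BB\GL_1(\EE)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B\in\Pre(S)_{/K}$, the presheaf $\FF(B)$ is the colimit of the presheaves $p_*B_Y$, over the same index category as in (N1).
By (N2), the canonical map $\NSym(\MM B)\to\MM(\FF B)$ is the colimit of the equivalences $f_\sharp p_\otimes\MM(B_Y)\simeq f_\sharp\MM(p_*B_Y)$.
So the normed functor $\MM$ preserves finite coproducts of free objects.
It also preserves sifted colimits, and hence all colimits.

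Its right adjoint $\RR$ lifts the right adjoint of the underlying functor.
That is, $\RR(\EE)(X)$ is the space of pairs $(\xi,u)$ with $\xi\in K(X)$ and $u\colon S^\xi\to\EE_X$.
Since the counit is normed, sums and transfers in $\RR(\EE)$ are given by products and norms, and the fiber of $\RR(\EE)$ over $0\in K$ is the multiplicative $E_\infty$-monoid $\Omega^\infty\EE$.

Let $\UU\subset\RR(\EE)$ be the subobject of invertible sections.
These are the pairs in which $u$ is a Thom class.
Define $\PP$ as the cofiber of $\UU\to K$.
Then $\UU$ is the fiber of $K\to\PP$, which is (ii).

Normed maps $\MGL\to\EE$ are maps $K^\circ\to\RR(\EE)$ over $K$, and these land in $\UU$ because $K^\circ$ is grouplike.
They are thus nullhomotopies of $K^\circ\to\PP$, or equivalently extensions of $K\to\PP$ over the cofiber $\Z$ of $K^\circ\to K$.
As $K\to\Z$ is the group completion of $\Vect\to\N$, this is (i).

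Finally, $K\to\PP$ is sectionwise surjective on components.
By (ii), all path spaces in $\PP$ are therefore sheaves, and $\Omega\PP\simeq\GL_1(\EE)$ as group objects.
This gives (iii).
\end{proof}

The obstructions in the tower will be maps $\WW_n\to\BB\GL_1(\EE)$.
To control them we have to pass from motives over fields to twisted $\EE$-cohomology over $S$.
For a prime field $k$, let $\Lambda_k\subset\mathbf Q$ be obtained from $\Z$ by inverting each prime that is a unit in $\EE^{0,0}(S\times U)$ for some open $U\subset\Spec(\Z)$ containing the point $\Spec(k)$.

\begin{lemma}
\label{lemma:whitehead}
Let $\EE$ be an orientable $E_\infty$-ring in $\SH(S)$ and $n\geq2$.
Let $g\colon W'\to\WW_n$ be the inclusion of the base point, or the map \eqref{equation:small}.
Suppose that $g$ induces an equivalence of $\Lambda_k$-local motives over each prime field $k$.
Then for every pointed map $\alpha\colon\WW_n\to\BB\GL_1(\EE)$, restriction is an equivalence between the spaces of pointed nullhomotopies of $\alpha$ and of $\alpha g$.
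\end{lemma}
\begin{proof}
Let $h\colon S\to\Spec(\Z)$ be the structure map.
Both presheaves are pulled back from locally connected presheaves over $\Z$, and the identity component of $h_*\BB\GL_1(\EE)$ is $\BB\GL_1(h_*\EE)$.
So we may assume $S=\Spec(\Z)$.
We may also replace $\EE$ by its very effective cover.
This changes neither $\GL_1(\EE)$ nor the rings $\Lambda_k$, and the Hopf element $\eta$ remains zero.

The map $\alpha$ classifies a locally free $\EE$-module $\mathcal L$ of rank one on $\WW_n$, trivialized at the base point.
Let $\Th_{\WW_n}(\mathcal L)$ be the colimit of the modules $f_\sharp(\mathcal L|_X)$ over all $X\to\WW_n$.
An $\EE$-linear map $\Th_{\WW_n}(\mathcal L)\to\EE$ is the same as a map from $\mathcal L$ to the trivial module.
If it is the identity at the base point, it is an equivalence, by local connectedness.
So the pointed nullhomotopies of $\alpha$ are the $\EE$-linear retractions of $\EE\to\Th_{\WW_n}(\mathcal L)$, and likewise for $W'$.
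It suffices to show that the very effective $\EE$-module
\[
C=\cofib\big(\Th_{W'}(\mathcal L)\to\Th_{\WW_n}(\mathcal L)\big)
\]
is zero.
Its formation commutes with base change, and pullback to the residue fields is conservative on $\SH(\Z)$ \cite[Proposition B.3]{BH}.
We may thus work over a prime field $k$, where $\EE$ and $C$ are connective and $\Lambda_k$-local.

Let $\bar\EE=\tau_{\leq0}\EE$ for the homotopy $t$-structure.
Then $\GL_1(\bar\EE)$ is an $\A^1$-invariant sheaf of abelian groups, and $\bar\EE\wedge_\EE\mathcal L$ is classified by a homomorphism $\pi_1\WW_n\to\GL_1(\bar\EE)$.
Its composite with the surjection from $\GL_n$ kills the torus, by Proposition \ref{proposition:cells}(iii), and kills the elementary matrices, by $\A^1$-invariance.
These generate $\GL_n$ locally, so the homomorphism is trivial.
Therefore
\[
\bar\EE\wedge_\EE C\simeq\bar\EE\wedge\cofib(\Sigma^\infty g).
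\]
The spectrum $\HZ$ is connective, and its zeroth homotopy module is the quotient of that of the sphere by $\eta$ \cite{Morel}, \cite{Hoyois}.
Since $\eta=0$ on $\bar\EE$, the composite $\bar\EE\to\HZ\wedge\bar\EE\to\tau_{\leq0}(\HZ\wedge\bar\EE)$ is an equivalence.
Thus $\bar\EE$ is a retract of a $\Lambda_k$-local $\HZ$-module, and the hypothesis on $g$ gives $\bar\EE\wedge_\EE C=0$.

The fiber of $\EE\to\bar\EE$ is $1$-connective, so a lowest nonzero homotopy module of $C$ would survive in $\bar\EE\wedge_\EE C$.
Hence $C=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{theorem:tower})]
Define $\Ori_n(\EE)$ to be the space of extensions of $\Vect\to\PP$ along $\Vect\to A^n$.
By Proposition \ref{proposition:cells}(i) and Lemma \ref{lemma:picard}(i), the limit of these spaces is $\Map_{\NAlg(S)}(\MGL,\EE)$.

The space of extensions of a given $a\colon A^{n-1}\to\PP$ to $A^n$ is the space of factorizations of $a|_{\WW_n}$ through the point.
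Subtracting the value at the base point gives a pointed map $\alpha\colon\WW_n\to\PP$, and these factorizations are the pointed nullhomotopies of $\alpha$.
By Lemma \ref{lemma:picard}(iii) and the local connectedness of $\WW_n$, we may regard $\alpha$ as a map to $\BB\GL_1(\EE)$ without changing its space of nullhomotopies.
\vspace{0.1in}

(i) For $n=1$ the map $\alpha$ sends $L$ to $L-\OO$.
By Lemma \ref{lemma:picard}(ii), its pointed nullhomotopies form $\Ori(\EE)$, and the projection is restriction along $\Pic\to K^\circ$.
For $n\geq2$, a nonempty space of nullhomotopies is equivalent to $\Map_*(\WW_n,\GL_1(\EE))$.
As $\WW_n$ is locally connected, subtracting $1$ identifies this with $\Map_*(\WW_n,\Omega^\infty\EE)$.

(ii), (iii) If $\EE$ is not orientable, all the spaces are empty.
Otherwise apply Lemma \ref{lemma:whitehead} to the inclusion of the base point, which shows that every fiber of $\pi_n$ is contractible.
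In case (ii) the hypothesis of the lemma is Proposition \ref{proposition:motive}(i).
In case (iii) it follows from Proposition \ref{proposition:motive}(ii) for $k=\mathbf F_\ell$.
For the other prime fields it follows from Proposition \ref{proposition:motive}(i), since then $1/\ell\in\Lambda_k$.

(iv) Choose $x\colon\Spec(k)\to S$ with $k$ algebraically closed and $\ell$ invertible in $k$.
Let $\EE=\MGL\wedge x_*\HZ$.
This spectrum receives a normed map from $\MGL$, so $\pi_n$ has a nonempty fiber.
Since $x_*\HZ$ is oriented, $\EE$ has $\Sigma^{2w,w}x_*\HZ$ as a summand for each $w\geq0$.
By (i), the homotopy groups of the fiber contain all the groups $\widetilde H^{a,w}(\WW_n;\Z)$ over $k$ with $a\leq2w$.
By Proposition \ref{proposition:motive}(iii), the fiber is not contractible.

(v) By (ii) and (iii), $\Ori_{\ell-1}(\EE)\simeq\Ori(\EE)$ and $\Ori_{\ell^2-1}(\EE)\simeq\Ori_\ell(\EE)$.
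So an orientation determines $a\colon A^{\ell-1}\to\PP$, and it lifts if and only if the resulting map $\alpha$ on $\WW_\ell$ is null.
By Lemmas \ref{lemma:small} and \ref{lemma:whitehead}, this can be tested on $\WW'_\ell$.

There $\alpha$ is read off from the pushout defining $A^1$.
It is $V-\OO^\ell$ on $\Vect_\ell$ and $p_*\OO-\OO^\ell$ on $\Bet\Sigma_\ell$.
The gluing homotopy over $\Bet(\Gm\wr\Sigma_\ell)$ is the transfer of the path from $L$ to $\OO$ given by the orientation, which is $N_p(\thc(L))$.
Hence $\alpha$ is null if and only if there are Thom classes $u$ of $V-\OO^\ell$ and $v$ of $p_*\OO-\OO^\ell$, equal to $1$ at the base points, such that
\[
u(p_*L)=N_p(\thc(L))\cdot v.
\]
If \eqref{equation:ando} holds, take $u=\thc(V)$ and $v=\thc(p_*\OO)$.
Conversely, suppose $u$ and $v$ exist.
Restricting to the split cover gives $u(L_1\oplus\cdots\oplus L_\ell)=\prod_i\thc(L_i)$, so $u=\thc(V)$ by the splitting principle.
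Restricting to $L=\OO$ gives $v=\thc(p_*\OO)$, and \eqref{equation:ando} follows.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{theorem:free})]
Condition (a) passes to $\EE$-algebras, so it implies (b) by Theorem \ref{theorem:tower}(i)--(iii).
Clearly (b) implies (c).

Assume (c).
An orientation of $\EE$ splits $\EE\wedge\MGL(1)$ as $\EE\oplus(\EE\wedge V)$, with $V=\bigoplus_{i\geq1}S^{2i,i}$.
Hence $R=\EE\wedge\NSym(V)$ corepresents $\Ori$ on normed $\EE$-algebras.
Let $\rho\colon R\to\EE\wedge\MGL$ classify the orientation coming from $\MGL$.
By (c), the universal orientation of $R$ is induced by a normed map $\MGL\to R$.
Its extension to $\EE\wedge\MGL$ is a left inverse of $\rho$.

By the Thom isomorphism and the computation for Grassmannians, $\EE\wedge\MGL$ is the free $\EE$-module on the monomials in the images of the generators of $V$.
Thus $\rho$ also has a right inverse as a module map.
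So $\rho$ is an equivalence, and the monomials form a basis of $R$.

On the other hand, $\NSym(V)$ is a sum of Thom spectra over the stacks $\prod_i\Bet\Sigma_{m_i}$, one for each finitely supported sequence $(m_i)$.
The corresponding monomial is the inclusion of the fiber over the base point.
Taking the sequence $(\ell,0,0,\dots)$ and using the Thom isomorphism, we find
\[
\EE\wedge\Sigma^\infty\Bet\Sigma_\ell=0.
\]
In particular the Euler class of $p_*\OO/\OO$ on $\Bet\Sigma_\ell$ vanishes, since it vanishes at the base point.

Over $S'=S[1/\ell]$, the universal $\mu_\ell$-torsor is finite \'etale of degree $\ell$, and for this cover $p_*\OO/\OO\cong L\oplus L^2\oplus\cdots\oplus L^{\ell-1}$.
The stack $\Bet\mu_\ell$ is the complement of the zero section of $L^\ell$ over $\BB\Gm$.
With $x=c_1(L)$, the Gysin sequence therefore gives
\[
\prod_{a=1}^{\ell-1}[a](x)\in[\ell](x)\cdot\EE^{*,*}(S')[[x]],
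\]
where $[a](x)$ is the $a$-series of the formal group law.
Modulo $\ell$, the series $[\ell](x)$ is divisible by $x^\ell$.
Comparing coefficients of $x^{\ell-1}$ shows that $(\ell-1)!$ is divisible by $\ell$ in $\EE^{0,0}(S')$.
Hence $\ell$ is a unit in this ring, which is (a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams} J.~F.~Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.
\bibitem{Ando} M.~Ando, Isogenies of formal group laws and power operations in the cohomology theories $E_n$, \emph{Duke Math. J.} 79 (1995).
\bibitem{AHI} T.~Annala, M.~Hoyois and R.~Iwasa, Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory, arXiv:2303.02051.
\bibitem{AL} G.~Arone and K.~Lesh, Filtered spectra arising from permutative categories, \emph{J. Reine Angew. Math.} 604 (2007).
\bibitem{Bachmann} T.~Bachmann, Motivic stable homotopy theory is strictly commutative at the characteristic, arXiv:2111.02320.
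\bibitem{BHopkins} T.~Bachmann and M.~J.~Hopkins, Motivic Eilenberg--Mac Lane spaces at the characteristic, arXiv:2611.02320.
\bibitem{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem{DP} A.~Dold and D.~Puppe, Homologie nicht-additiver Funktoren. Anwendungen, \emph{Ann. Inst. Fourier} 11 (1961).
\bibitem{HL} M.~J.~Hopkins and T.~Lawson, Strictly commutative complex orientation theory, \emph{Math. Z.} 290 (2018), arXiv:1603.00047.
\bibitem{Hoyois} M.~Hoyois, From algebraic cobordism to motivic cohomology, \emph{J. Reine Angew. Math.} 702 (2015).
\bibitem{Kaminski} A.~Kaminski, $\mathbb E_\infty$-coherent motivic Chern classes, arXiv:2611.37627.
\bibitem{Morel} F.~Morel, An introduction to $\A^1$-homotopy theory, in \emph{Contemporary developments in algebraic $K$-theory}, ICTP Lecture Notes 15, 2004.
\bibitem{MV} F.~Morel and V.~Voevodsky, $\A^1$-homotopy theory of schemes, \emph{Publ. Math. IH\'ES} 90 (1999).
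\bibitem{Nakaoka} M.~Nakaoka, Cohomology mod $p$ of symmetric products of spheres, \emph{J. Inst. Polytech. Osaka City Univ. Ser. A} 9 (1958).
\bibitem{NSO} N.~Naumann, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, Chern classes, K-theory and Landweber exactness over nonregular base schemes, arXiv:0809.0267.
\bibitem{PPR} I.~Panin, K.~Pimenov and O.~R\"ondigs, A universality theorem for Voevodsky's algebraic cobordism spectrum, arXiv:0709.4116.
\bibitem{Tausendpfund} T.~Tausendpfund, Motivic $C_p$-power operations in $\mathrm{MGL}$, arXiv:2610.35903.
\bibitem{Vezzosi} G.~Vezzosi, Brown--Peterson spectra in stable $\A^1$-homotopy theory, \emph{Rend. Sem. Mat. Univ. Padova} 106 (2001).
\bibitem{Voevodsky} V.~Voevodsky, On motivic cohomology with $\Z/l$-coefficients, \emph{Ann. of Math.} 174 (2011).
\end{thebibliography}
\end{document}
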